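\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\title{An elementary derivation of the domains\\ of Bessel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bessel operator $-\partial_x^2+(m^2-\frac14)x^{-2}$ on the
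half-line, with complex $m$. Derezi\'nski and Georgescu showed that its
minimal domain is the Sobolev space $\cH_0^2$ when $|\Re(m)|\neq1$, and
contains $\cH_0^2$ as a dense subspace of infinite codimension when
$|\Re(m)|=1$. We give a short proof of their theorem, including the
holomorphy in $m^2$ and the equality of the minimal and maximal operators for
$|\Re(m)|\geq1$. All estimates come from integration by parts and the
Cauchy--Schwarz inequality. No Green's operators, integral transforms,
special functions or perturbation theorems are used.
\end{abstract}

\section{Introduction}

\subsection{Closed realizations of the Bessel operator}

For $\alpha\in\cc$, the \emph{Bessel operator} is the differential expression
\begin{equation}
  L_\alpha:=-\partial_x^2+\Big(\alpha-\frac14\Big)\frac1{x^2}
\end{equation}
on $\rr_+=\,]0,\infty[$. Unless stated otherwise, we write $\alpha=m^2$ with
$\Re(m)\geq0$. The closed realizations of $L_\alpha$ in $L^2(\rr_+)$ are the
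closed operators lying between the \emph{minimal} one, $L_\alpha^{\min}$, and
the \emph{maximal} one, $L_\alpha^{\max}$. Their behavior changes across the
parabola
\begin{equation}
  \Pi:=(1+\mathrm i\rr)^2=\{m^2\mid \Re(m)=1\}.
\end{equation}
Their domains are described with the help of the Sobolev space
\begin{equation}
  \cH_0^2:=\{f\in L^2(\rr_+)\mid f''\in L^2(\rr_+),\ f(0)=f'(0)=0\}.
\end{equation}

\subsection{Main results}

We give a new proof of the following statements. Together they form the main
result of Derezi\'nski and Georgescu \cite[Thms.~4.1, 6.1 and 7.1]{DG21}.
\begin{enumerate}
\item If $\Re(m)<1$, then $L_\alpha^{\min}\neq L_\alpha^{\max}$ and
  $\cD(L_\alpha^{\min})=\cH_0^2$. In this region $L_\alpha^{\min}$ is
  holomorphic in $\alpha$.
\item If $\Re(m)>1$, then $L_\alpha^{\min}=L_\alpha^{\max}$, with domain
  $\cH_0^2$.
\item If $\Re(m)=1$, then $L_\alpha^{\min}=L_\alpha^{\max}$, and $\cH_0^2$ is
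  dense and of infinite codimension in the domain. The domain contains
  functions equal to $x^{\frac12+m}$ near zero, while $\cH_0^2$ does not. The
  domains for two distinct such $m$ intersect exactly in $\cH_0^2$.
\end{enumerate}
For real $\alpha$ we have $(L_\alpha^{\min})^*=L_\alpha^{\max}$. Thus, in
particular, the Hermitian operator $L_\alpha^{\min}$ is self-adjoint iff
$\alpha\geq1$, and has the domain $\cH_0^2$ iff $\alpha\neq1$.

The proof occupies Sections \ref{s:min}--\ref{s:crit} and rests on three
observations. First, on test functions $L_\alpha x^2$ is a product of two
first order operators, each of which is a constant plus an antisymmetric
operator. This determines the minimal domain on both sides of $\Pi$ at once.
Second, a single solution which is not square integrable near an endpoint
forces all boundary terms at this endpoint to vanish. This gives
$L_\alpha^{\min}=L_\alpha^{\max}$, with no separate treatment of $\Pi$. Third,
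on $\Pi$ it is enough to know \emph{one} function of the domain outside
$\cH_0^2$ to conclude that the codimension is infinite.

Section \ref{s:max} is a complement. It recovers the remaining results of
\cite{DG21} on operator domains, which concern $L_\alpha^{\max}$ and the
homogeneous realizations to the left of $\Pi$.

\subsection{Comparison with earlier proofs}

For $\alpha\in[0,1[$ the equality $\cD(L_\alpha^{\min})=\cH_0^2$ is due to
Alekseeva and Ananieva \cite{AA}, see also \cite{AB}. The proof of the general
case in \cite{DG21} treats the three regions separately. To the left of $\Pi$
it uses the forward Green's operator, a norm computation by the Fourier
transformation, and the Kato--Rellich theorem on a family of disks. To the
right it uses the two-sided Green's operator and asymptotics at zero. On $\Pi$
it constructs an infinite dimensional space of solutions of inhomogeneous
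equations. It also takes the equality $L_\alpha^{\min}=L_\alpha^{\max}$ from
\cite{BDG}, and the theory of boundary conditions from \cite{DG20}.

Another approach is provided by the theory of cone operators \cite{Lesch,GM}.
There one shows, by Mellin analysis, that the minimal domain is a weighted
Sobolev space iff no indicial root lies on a critical line; see
\cite[Prop.~4.9]{GKM} for the model cone. For $L_\alpha$ the basic estimate of
this approach amounts to setting $f=x^2u$, passing to the variable $\ln x$ and
applying Plancherel's theorem. This is the shortest earlier route to the
minimal domain that we know. The same change of variables is used for Rellich
inequalities in \cite{CM,MSS}, and \cite{MSS} allows complex coefficients.
Integration by parts is also used in \cite[Sect.~2.2]{MSS}, but only for real
coefficients subject to an extra condition. Our argument needs neither a
transformation nor such a condition. What we give up is the optimal constant
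in the Rellich inequality for non-real $m$, which is irrelevant for domains.

The individual tools below are classical, and we claim only the resulting
proof. Deriving Rellich inequalities from two Hardy inequalities is a familiar
device, see \cite{BEL} for background. Rellich inequalities are used to
identify domains in \cite{MOSS}, and Hardy inequalities are used for first
order factors and form domains of Bessel operators in \cite{BDG,GPS}. Lemma
\ref{lm:weyl} is one half of Weyl's alternative, known for complex potentials
\cite{DG20}. We prove it directly from a standard Wronskian identity and the
Abel--Dini divergence argument. None of the results quoted in this subsection
is used in the sequel.

\section{The minimal and the maximal realization}\label{s:basic}

We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2=L^2(\rr_+)$, and $\Cc$ for $\Cc(\rr_+)$. Throughout, $\xi$ is an
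arbitrary function in $C^2_{\mathrm c}[0,\infty[$ equal to $1$ near $0$.

The operator $L_\alpha^{\max}$ is $L_\alpha$, acting in the sense of
distributions, on
\[
  \cD(L_\alpha^{\max}):=\{f\in L^2\mid L_\alpha f\in L^2\}.
\]
It is closed, and $L_\alpha^{\min}$ is the closure of its restriction to
$\Cc$. Domains are equipped with the graph norm. Recall that $\cH_0^2$ is a
Banach space for the norm $\|f\|+\|f''\|$, and that $\Cc$ is dense in it
(extend by zero, shift to the right, cut off and mollify). In other words,
\begin{equation}\label{eq:free}
  \cD(L_{1/4}^{\min})=\cH_0^2.
\end{equation}

If $f\in\cD(L_\alpha^{\max})$, then $f''\in L^2_{\mathrm{loc}}(\rr_+)$, so $f$
and $f'$ are locally absolutely continuous. For any two functions with this
regularity, the Wronskian $W(f,g):=fg'-f'g$ satisfies
\begin{equation}\label{eq:lagrange}
  W(f,g)'=g\,L_\alpha f-f\,L_\alpha g.
\end{equation}
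For $f,g\in\cD(L_\alpha^{\max})$ the right hand side is integrable. Hence
$W(f,g)$ has limits $W_0(f,g)$ and $W_\infty(f,g)$ at $0$ and $\infty$, and
$\int_0^\infty(gL_\alpha f-fL_\alpha g)\dd x=W_\infty(f,g)-W_0(f,g)$. By its
definition, $L_\alpha^{\max}$ is the transpose of $L_\alpha|_{\Cc}$ with
respect to the bilinear product $\int fg\dd x$. The double transpose of a
densely defined closable operator is its closure. Therefore, for
$f\in\cD(L_\alpha^{\max})$,
\begin{equation}\label{eq:crit}
  f\in\cD(L_\alpha^{\min})\quad\Longleftrightarrow\quad
  W_0(f,g)=W_\infty(f,g)\ \text{ for all }g\in\cD(L_\alpha^{\max}).
\end{equation}

As in \cite{DG21}, a family of closed operators $T(z)$ is called
\emph{holomorphic} if, locally in $z$, there are a Banach space $\cK$ and
operators $A(z):\cK\to L^2$ with range $\cD(T(z))$ such that $A(z)$ and
$T(z)A(z)$ are holomorphic families of bounded operators.

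\section{The minimal domain for $\Re(m)\neq1$}\label{s:min}

\begin{theorem}\label{th:min}
We have $\cH_0^2\subset\cD(L_\alpha^{\min})$ for all $\alpha$, with equality if
$\alpha\notin\Pi$. The family
$\cc\setminus\Pi\ni\alpha\mapsto L_\alpha^{\min}$ is holomorphic.
\end{theorem}

We will deduce this from an inequality of Rellich type.

\begin{lemma}\label{lm:rellich}
For all $m\in\cc$ and $f\in\Cc$,
\begin{equation}\label{eq:rellich}
  \big|(\Re m)^2-1\big|\,\|x^{-2}f\|\leq\|L_{m^2}f\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $B:=x\partial_x+\frac12$ and $u\in\Cc$. Since
$2\Re(\bar u\,Bu)=(x|u|^2)'$, we have $\Re(u|Bu)=0$. Thus
$\Re(u|(c\pm B)u)=\Re(c)\|u\|^2$ for $c\in\cc$, and the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:hardy}
  |\Re(c)|\,\|u\|\leq\|(c\pm B)u\|.
\end{equation}
Now write $f=x^2u$. Then
\[
  L_{m^2}f=-x^2u''-4xu'+\Big(m^2-\frac94\Big)u=(m-1-B)(m+1+B)u,
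\]
and \eqref{eq:rellich} follows by applying \eqref{eq:hardy} to each factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
Let $\alpha\notin\Pi$ and $\beta\in\cc$. By the lemma,
\[
  \|L_\beta f\|\leq\|L_\alpha f\|+|\beta-\alpha|\,\|x^{-2}f\|
  \leq C\|L_\alpha f\|,\qquad f\in\Cc.
\]
Taking closures, we get $\cD(L_\alpha^{\min})\subset\cD(L_\beta^{\min})$. In
view of \eqref{eq:free}, the choice $\alpha=\frac14$ gives the asserted
inclusion, and the choice $\beta=\frac14$ gives the opposite one off $\Pi$.

For $m=\frac12$ the lemma extends by density to
\begin{equation}\label{eq:classical}
  \|x^{-2}f\|\leq\tfrac43\|f''\|,\qquad f\in\cH_0^2.
\end{equation}
So $L_\alpha$ is an affine function of $\alpha$ with values in the bounded
operators $\cH_0^2\to L^2$. This proves the holomorphy, with $A(\alpha)$ the
embedding of $\cK=\cH_0^2$ into $L^2$.
\end{proof}

Let us record that
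\begin{equation}\label{eq:witness}
  x^{\frac12+m}\xi\in\cD(L_{m^2}^{\max})\setminus\cH_0^2,
  \qquad -1<\Re(m)\leq1.
\end{equation}
Indeed, this function is in $L^2$ and is annihilated by $L_{m^2}$ near zero.
It is not in $\cH_0^2$ by \eqref{eq:classical}, because
$x^{m-\frac32}\xi\notin L^2$.

\section{The maximal domain for $\Re(m)\geq1$}\label{s:unique}

\begin{theorem}\label{th:unique}
$L_\alpha^{\min}=L_\alpha^{\max}$ if and only if $\Re(m)\geq1$. In particular,
for $\Re(m)>1$ the only closed realization of $L_\alpha$ has the domain
$\cH_0^2$.
\end{theorem}

By \eqref{eq:crit}, we have to control the Wronskian at the two endpoints. One
lemma covers both.

\begin{lemma}\label{lm:weyl}
Let $e\in\{0,\infty\}$. Suppose that $L_\alpha w=0$ and that $w$ is not square
integrable near $e$. Then $W_e(f,g)=0$ for all $f,g\in\cD(L_\alpha^{\max})$.
\end{lemma}

\begin{proof}
Set $N(x):=1+\big|\int_1^x|w|^2\dd y\big|$. By \eqref{eq:lagrange},
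$W(w,f)'=-wL_\alpha f$. Integrating from $1$ to $x$ and using the
Cauchy--Schwarz inequality, we get $|W(w,f)|\leq C\sqrt N$, and likewise for
$g$. The identity $wW(f,g)=fW(w,g)-gW(w,f)$ then yields
\[
  |W(f,g)|^2\,\frac{|w|^2}{N}\leq C^2(|f|+|g|)^2\in L^1(\rr_+).
\]
But $|w|^2/N=|(\ln N)'|$ is not integrable near $e$, since $N(x)\to\infty$ as
$x\to e$. Hence the limit of $W(f,g)$ at $e$ must be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
The lemma with $w=x^{\frac12+m}$ shows that $W_\infty=0$ for every $\alpha$. If
$\Re(m)\geq1$, the lemma with $w=x^{\frac12-m}$ shows that also $W_0=0$, so
$L_\alpha^{\min}=L_\alpha^{\max}$ by \eqref{eq:crit}. If $\Re(m)<1$, the two
operators differ by \eqref{eq:witness} and Theorem \ref{th:min}. The last
assertion now follows from Theorem \ref{th:min}.
\end{proof}

\begin{proposition}\label{pr:inter}
If $\alpha\neq\beta$, then the intersection of $\cD(L_\alpha^{\max})$ and
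$\cD(L_\beta^{\max})$ is $\cH_0^2$.
\end{proposition}

\begin{proof}
The intersection contains $\cH_0^2$ by Theorem \ref{th:min}. Conversely, $L_4$
is a linear combination of $L_\alpha$ and $L_\beta$. So the intersection is
contained in $\cD(L_4^{\max})$, which is $\cH_0^2$ by Theorem \ref{th:unique}.
\end{proof}

\section{The domain for $\Re(m)=1$}\label{s:crit}

For $\Re(m)=1$ we set $\cD_m:=\cD(L_{m^2}^{\min})=\cD(L_{m^2}^{\max})$.

\begin{theorem}\label{th:crit}
Let $\Re(m)=1$.
\begin{enumerate}
\item $x^{\frac12+m}\xi\in\cD_m\setminus\cH_0^2$.
\item The subspace $\cH_0^2$ is dense in $\cD_m$ and has infinite codimension.
\item $\cD_m\cap\cD_{m'}=\cH_0^2$ for every $m'\neq m$ with $\Re(m')=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions 1 and 3 are contained in \eqref{eq:witness} and Proposition
\ref{pr:inter}. The embedding $\cH_0^2\subset\cD_m$ is continuous by
\eqref{eq:classical}, and dense because $\Cc\subset\cH_0^2$. Suppose that
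$\cH_0^2$ has a finite dimensional complement $F$ in $\cD_m$. Then addition is
a continuous bijection of Banach spaces $\cH_0^2\times F\to\cD_m$, hence a
homeomorphism by the open mapping theorem. Thus $\cH_0^2$ is closed in
$\cD_m$. Being dense, it equals $\cD_m$, which contradicts 1.
\end{proof}

This completes the proof of the statements listed in the introduction.

\begin{remark}
Explicit functions can be given as well. Let
$f=x^{\frac12+m}\xi\,\phi(t)$, where $t=\ln x$ and $\phi$ is smooth. Near zero,
\[
  x^{-2}f=x^{m-\frac32}\phi(t),\qquad
  L_{m^2}f=-x^{m-\frac32}\big(\phi''(t)+2m\phi'(t)\big),
\]
and $|x^{m-\frac32}|^2\dd x=\mathrm dt$. If $\phi$ is a nontrivial linear
combination of the functions $(1+t^2)^{\tau/2}$, $0\leq\tau<\frac12$, then
$\phi'$ and $\phi''$ are square integrable near $-\infty$, but $\phi$ is not.
Hence the functions $x^{\frac12+m}\xi\,(1+\ln^2x)^{\tau/2}$ lie in $\cD_m$ and
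are linearly independent modulo $\cH_0^2$.
\end{remark}

\section{The maximal domain for $\Re(m)<1$}\label{s:max}

We finish by deriving \cite[Thms.~4.3 and 4.4]{DG21}. The functions
\[
  w_1:=x^{\frac12}\cosh(m\ln x),\qquad
  w_2:=x^{\frac12}\,\frac{\sinh(m\ln x)}{m}
\]
are entire in $\alpha=m^2$, solve $L_\alpha w=0$, and satisfy $W(w_1,w_2)=1$.
They span the same space as $x^{\frac12\pm m}$ if $m\neq0$, and are equal to
$x^{\frac12}$ and $x^{\frac12}\ln x$ if $m=0$.

\begin{theorem}\label{th:max}
For $\Re(m)<1$ we have the direct sum
\begin{equation}\label{eq:max}
  \cD(L_\alpha^{\max})=\cH_0^2+\cc\,\xi w_1+\cc\,\xi w_2.
\end{equation}
In this region $L_\alpha^{\max}$ is holomorphic in $\alpha$, and distinct
$\alpha$ give distinct domains.
\end{theorem}

\begin{proof}
Both $\xi w_j$ belong to $\cD(L_\alpha^{\max})$, and
$W_0(\xi w_1,\xi w_2)=1$. So every element of $\cD(L_\alpha^{\max})$ is, in a
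unique way, the sum of a combination of $\xi w_1,\xi w_2$ and a function $f$
with $W_0(\xi w_1,f)=W_0(\xi w_2,f)=0$. By the identity
\[
  W(f,g)=W(w_1,f)W(w_2,g)-W(w_2,f)W(w_1,g),
\]
these two conditions are equivalent to $W_0(f,g)=0$ for all
$g\in\cD(L_\alpha^{\max})$. Since $W_\infty=0$, this means
$f\in\cD(L_\alpha^{\min})=\cH_0^2$, by \eqref{eq:crit}. This proves
\eqref{eq:max}. The domains are distinct by Proposition \ref{pr:inter}.

For the holomorphy take $\cK=\cH_0^2\times\cc^2$ and
$A(\alpha)(f,c_1,c_2):=f+c_1\xi w_1+c_2\xi w_2$. The functions $\xi w_j$ and
$L_\alpha(\xi w_j)=-2\xi'w_j'-\xi''w_j$ are pointwise holomorphic in $\alpha$.
Locally uniformly in $\alpha$, they are dominated on the support of $\xi$ by
$Cx^{\frac12-\mu}$ for some $\mu<1$. Hence they are holomorphic with values in
$L^2$.
\end{proof}

For $-1<\Re(m)<1$, the homogeneous realization $H_m$ of \cite{BDG} is the
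restriction of $L_{m^2}^{\max}$ to
$\cD(L_{m^2}^{\min})+\cc\,x^{\frac12+m}\xi$. Theorem \ref{th:min} gives
\[
  \cD(H_m)=\cH_0^2+\cc\,x^{\frac12+m}\xi.
\]
These spaces are pairwise distinct. For $m_1^2\neq m_2^2$ this follows from
\eqref{eq:witness} and Proposition \ref{pr:inter}, and for $m_1=-m_2\neq0$ from
the fact that the sum \eqref{eq:max} is direct.

\end{document}
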